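\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bs}{\boldsymbol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newenvironment{result}[1]{\begin{quote}\textbf{(#1)}\ \itshape}{\end{quote}}

\begin{document}

\title{Toda-Heisenberg chains: interacting $\sigma$-fields\\
on Hermitian symmetric spaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an infinite chain of two-dimensional $\sigma$-fields with a
K\"ahler target and an arbitrary nondegenerate nearest-neighbour
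interaction. We prove that the first-order splitting found by Pritula and
Vekslerchik for the sphere exists if and only if the target is locally
Hermitian symmetric and the interaction is given by Calabi's diastasis, with
a definite sign on each curved factor. For targets of compact type we
describe all smooth solutions of the first-order system. For the
Grassmannians, and in particular for real spins, we construct $N$-soliton
solutions that are regular everywhere.
\end{abstract}

\noindent
{\small 2020 Mathematics Subject Classification: 37K10, 37K60, 53C35, 53C43,
35Q51}

\section{Introduction.}

The system studied below is a stack of two-dimensional $\sigma$-models. Its
$n$th layer, $n\in\Z$, is a field $B_n(x,y)$ with values in a connected
smooth K\"ahler manifold $M$, which we write in local holomorphic
coordinates. With $z=x+iy$, $\partial=\partial/\partial z$,
$\bar\partial=\partial/\partial\bar z$ and $|v|^2=g_{j\bar k}v^j\bar v^k$,
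the energy is
\begin{equation}
  \mathcal H=\sum_n\int dx\,dy\,
  \left\{\tfrac12|\partial B_n|^2+\tfrac12|\bar\partial B_n|^2
  +V(B_n,B_{n+1})\right\}.
\label{energy}
\end{equation}
The interaction $V$ is a smooth real function near the diagonal of
$M\times M$. We assume only that the diagonal is a nondegenerate critical
manifold:
\begin{equation}
  V(p,p)=0,\qquad dV(p,p)=0,\qquad
  \det\operatorname{Hess}V(p,\cdot)\big|_{p}\ne0 .
\label{nondeg}
\end{equation}
No symmetry or analyticity of $g$ or $V$ is assumed. The field equations are
\begin{equation}
  \partial\bar\partial B_n^j+\Gamma^j_{kl}\,\partial B_n^k\,\bar\partial B_n^l
  =U_+^j(B_n,B_{n+1})+U_-^j(B_n,B_{n-1}),
\label{field}
\end{equation}
where
\begin{equation}
  U_+^j(p,q)=g^{j\bar k}(p)\frac{\partial V(p,q)}{\partial\bar p^k},
  \qquad
  U_-^j(p,q)=g^{j\bar k}(p)\frac{\partial V(q,p)}{\partial\bar p^k}.
\end{equation}

The basic example is the sphere. Let $B$ be the stereographic coordinate of
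a unit vector $\bs\sigma$, let $g=(1+|B|^2)^{-2}$ and
$V=\ln\frac12\left[1+(\bs\sigma,\bs\sigma')\right]$. Then (\ref{field}) is
the Toda-Heisenberg chain,
\begin{equation}
  \tfrac14\left[\Delta\bs\sigma_n,\bs\sigma_n\right]
  =\sum_{p=n\pm1}f_{np}\left[\bs\sigma_p,\bs\sigma_n\right],
  \qquad
  f_{np}=\frac{2}{1+(\bs\sigma_n,\bs\sigma_p)} .
\label{thc}
\end{equation}
It appeared in \cite{V98}. Pritula and Vekslerchik \cite{PV11} split it into
two compatible first-order systems and derived a family of determinantal
solutions of the dark-soliton type.

We extend both steps. In Sec.~\ref{sec-split} we determine all pairs $(M,V)$
that admit such a splitting. This is the main result of the paper, statement
(A); its necessity part is proved in the appendix. In Sec.~\ref{sec-lin} we
obtain, for targets of compact type, all smooth solutions of the first-order
system. In Sec.~\ref{sec-sol} we construct regular solitons and discuss a
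problem with the reality conditions of \cite{PV11}.

\section{Parametrization and splitting.\label{sec-split}}

\subsection{The ansatz.}

The \textit{ansatz} of \cite{PV11} expresses $\partial B_n$ through the
previous layer and $\bar\partial B_n$ through the next one. We take it in
the general form
\begin{equation}
  \partial B_n=X(B_n,B_{n-1}),\qquad \bar\partial B_n=Y(B_n,B_{n+1}),
\label{ansatz}
\end{equation}
where $X(p,q),Y(p,q)\in T^{1,0}_pM$ are arbitrary smooth functions that
vanish for $q=p$. Using (\ref{ansatz}) and its complex conjugate, one can
compute $\partial\bar\partial B_n$ in two orders. We say that the chain
\emph{splits} if each of the two results turns (\ref{field}) into an
identity for all sufficiently close $B_{n-2},\dots,B_{n+2}$. These are the
two requirements of \cite{PV11}: the flows are compatible, and they imply
the field equations.

The answer involves Calabi's diastasis \cite{C53}. If $g$ is real-analytic,
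continue a K\"ahler potential to a function $K(p,\bar q)$ and put
\begin{equation}
  D(p,q)=K(p,\bar p)+K(q,\bar q)-K(p,\bar q)-K(q,\bar p).
\end{equation}
This function does not depend on the choice of $K$. We also need its
gradient,
\begin{equation}
  \ell^j(p,q)=-g^{j\bar k}(p)\frac{\partial D}{\partial\bar p^k}
  =g^{j\bar k}(p)\left[K_{\bar k}(q,\bar p)-K_{\bar k}(p,\bar p)\right].
\label{ell}
\end{equation}
The map $q\mapsto\ell(p,q)\in T_p^{1,0}M$ is holomorphic, and its
differential at $q=p$ is the identity. The following statement is local on
$M$.

\begin{result}{A}
Let $V$ satisfy (\ref{nondeg}). The chain splits if and only if $M$ is
locally Hermitian symmetric and, in its local decomposition
$M_0\times M_1\times\dots\times M_r$ into a flat factor and irreducible
non-flat factors,
\begin{equation}
  V=V_0-c_1D_1-\dots-c_rD_r,\qquad c_i>0 .
\label{answer}
\end{equation}
Here $D_i$ is the diastasis of $M_i$, and $V_0$ is a nondegenerate Hermitian
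form of the difference of the flat coordinates. If there is no flat factor,
then every splitting has, on each $M_i$, the form
\begin{equation}
  \partial B_n=\alpha\,\ell(B_n,B_{n-1}),\qquad
  \bar\partial B_n=-\bar\alpha\,\ell(B_n,B_{n+1})
\label{first}
\end{equation}
with a constant $\alpha$ such that $|\alpha|^2=c_i$.
\end{result}

For the sphere,
\begin{equation}
  D=-\ln\frac{1+(\bs\sigma,\bs\sigma')}{2},\qquad
  \ell(p,q)=\frac{(1+|p|^2)(q-p)}{1+q\bar p},
\label{sphere}
\end{equation}
and (\ref{first}) with $\alpha=i\zeta$ is the system of \cite{PV11} for real
spins. Thus the round metric, the logarithm and its sign in (\ref{thc}) are
all forced by the ansatz. On the other hand, the sphere can be replaced by
any Hermitian symmetric space, compact or not, classical or exceptional.

In the rest of this section we prove the sufficiency in (A). It is enough to
treat one factor. The flat case is linear: if $V_0=\pm|p-q|^2$, one takes
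$X=q-p$ and $Y=\pm(q-p)$, and a general $V_0$ is diagonalized by a unitary
transformation. So let $M$ be irreducible and non-flat, and let $V=-cD$.

\subsection{Matrix parametrization.}

Let $G$ be the connected adjoint group acting on $M$, with Lie algebra
$\fg$. Denote by $x\mapsto x^*$ the antilinear map of $\fg^\C$ such that
$\fg=\{x^*=-x\}$; it reverses the order of commutators. There is an element
$h=h^*$ such that $\ad h$ has the eigenvalues $0,\pm1$ and
\begin{equation}
  M=\Ad(G)h\ \subset\ \cO=\Ad(G^\C)h .
\end{equation}
For $W\in\cO$, let $\fn_\pm(W)$ be the $\pm1$ eigenspaces of $\ad W$, which
are abelian, and let $\fq_\pm(W)=\ker\ad W\oplus\fn_\pm(W)$. At a point
$S\in M$ we write $x_\pm$ for the components of $x$ in $\fn_\pm(S)$. The map
$*$ interchanges these two spaces. We fix the sign of $h$ by
$T^{1,0}_SM=\fn_+(S)$. The Levi-Civita derivative is the ordinary derivative
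followed by the projection on $\fn_+\oplus\fn_-$.

We use the following standard facts about the Borel embedding
\cite[Ch.~VIII]{H78}.
\begin{itemize}
\item[(i)] $\fq_\pm$ are holomorphic $G^\C$-equivariant maps of $\cO$ onto
two flag manifolds. The fibre of $\fq_\pm$ through $W$ is $W+\fn_\pm(W)$.
\item[(ii)] The pair $(\fq_+,\fq_-)$ embeds $\cO$ as an open subset of the
product of these manifolds.
\item[(iii)] The restrictions of $\fq_\pm$ to $M$ are open embeddings, and
that of $\fq_-$ is holomorphic. They are onto if $M$ is compact.
\end{itemize}
Call a pair $S,S'\in M$ \emph{admissible} if there is $W=W(S,S')\in\cO$,
necessarily unique, with
\begin{equation}
  \fq_+(W)=\fq_+(S),\qquad \fq_-(W)=\fq_-(S').
\label{defW}
\end{equation}
Close points are admissible, and $W(S,S')^*=W(S',S)$. The link with the
diastasis is the formula
\begin{equation}
  \ell(S,S')=W(S,S')-S .
\label{ellW}
\end{equation}
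Indeed, both sides are holomorphic maps $S'\mapsto\fn_+(S)$ with the identity
differential at $S'=S$. Both commute with the isometries $e^{it\ad S}$, which
act on $\fn_+(S)$ as multiplication by $e^{it}$. Hence one side, regarded as
a function of the other, is holomorphic and homogeneous of degree one. It is
therefore linear, and so is the identity map. We use (\ref{ellW}) to extend
the equations to all admissible pairs.

For a Grassmannian, $S$ may be taken to be an orthogonal projector $P$ of
fixed rank, since adding a scalar matrix to $h$ changes nothing. Then $*$ is
Hermitian conjugation, $\fq_+$ and $\fq_-$ are the stabilizers of the image
and of the kernel, and $W(P,P')$ is the projector onto $\im P$ along
$\ker P'$. For the sphere, the admissible pairs are the non-antipodal ones.

\subsection{Splitting.}

Write $S_n$ for the $n$th field and put
\begin{equation}
  W_n=W(S_n,S_{n-1}),\qquad
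  u_n=W_n-S_n\in\fn_+(S_n),\qquad
  v_n=W_{n+1}-S_n\in\fn_-(S_n).
\end{equation}
By (\ref{ellW}), $u_n=\ell(S_n,S_{n-1})$ and $v_n^*=\ell(S_n,S_{n+1})$. The
field equations become
\begin{equation}
  (\partial\bar\partial S_n)_+=c\,(u_n+v_n^*),
\label{fieldS}
\end{equation}
while the two equations (\ref{first}) combine into one,
\begin{equation}
  \partial S_n=\alpha\,(u_n-v_n)=\alpha\,(W_n-W_{n+1}).
\label{firstS}
\end{equation}
Its conjugate is $\bar\partial S_n=\bar\alpha(u_n^*-v_n^*)$. Since
$[W_n^*,S_n]=u_n^*$ and $[W_{n+1}^*,S_n]=-v_n^*$, we have
\begin{equation}
  \bar\partial S_n\equiv\bar\alpha[W_n^*,S_n]\ \bmod\fn_+(S_n),\qquad
  \bar\partial S_{n-1}\equiv\bar\alpha[W_n^*,S_{n-1}]\ \bmod\fn_-(S_{n-1}).
\end{equation}
By (i), this says that under $\bar\partial$ both $\fq_+(S_n)$ and
$\fq_-(S_{n-1})$ move by the infinitesimal action of the same element,
$\bar\alpha W_n^*$. These two subalgebras determine $W_n$ equivariantly, so
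\begin{equation}
  \bar\partial W_n=\bar\alpha\,[W_n^*,W_n].
\label{hmn}
\end{equation}
Differentiating (\ref{firstS}) we now get
\begin{equation}
  \bar\partial(\partial S_n)
  =|\alpha|^2\left([W_n^*,W_n]-[W_{n+1}^*,W_{n+1}]\right).
\label{second}
\end{equation}
The right-hand side is invariant under $*$, so the other order of
differentiation gives the same result. Finally, for $u\in\fn_+(S)$ and
$v\in\fn_-(S)$,
\begin{equation}
  [S+u^*,S+u]=u+u^*+[u^*,u],\qquad
  [S+v^*,S+v]=-v-v^*+[v^*,v],
\label{comm}
\end{equation}
where $[u^*,u]$ and $[v^*,v]$ commute with $S$. The $\fn_+$ component of
(\ref{second}) is therefore (\ref{fieldS}) with $c=|\alpha|^2$. This proves
the sufficiency in (A).

Let us relate this to earlier work. For the sphere, (\ref{first}) consists
of the first flows of the integrable Heisenberg chain, which is gauge
equivalent to the Ablowitz-Ladik lattice \cite{I82}; it also occurs in the
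list of two-component systems of Adler and Shabat \cite{AS06}. Integrable
Grassmannian spin lattices are known, see e.g.\ \cite{KIP20}. The diastasis
and the normal coordinates of Hermitian symmetric spaces are studied in
\cite{LM11,JW17}. The later papers \cite{V13a,V13b} give further solutions of
a related scalar chain and of a fully discrete $O(3)$ model. We know of no
earlier treatment of the coupled $\sigma$-fields beyond the sphere, and of no
converse statement such as the one in (A).

\section{Linearization.\label{sec-lin}}

From now on $M$ is compact and irreducible, and the coordinates are scaled so
that $|\alpha|=1$. By a solution of (\ref{firstS}) on a domain
$\Omega\subset\C$ we mean a sequence of smooth maps $S_n:\Omega\to M$,
$n\in\Z$, with admissible neighbours. Each such solution satisfies the field
equations.

\subsection{Reduction to one layer.}

Consider two equations that do not involve $n$. The first,
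\begin{equation}
  [S,\partial\bar\partial S]=\bar\alpha\,\partial S-\alpha\,\bar\partial S,
  \qquad S:\Omega\to M,
\label{ll}
\end{equation}
describes uniformly moving solutions of the Landau-Lifshitz equation with
target $M$. The second is
\begin{equation}
  \bar\partial W=\bar\alpha\,[W^*,W],\qquad W:\Omega\to\cO .
\label{hm}
\end{equation}
For any smooth $S:\Omega\to M$, define $u\in\fn_+(S)$ and $v\in\fn_-(S)$ by
$\partial S=\alpha(u-v)$, and put
\begin{equation}
  W^+[S]=S+u,\qquad W^-[S]=S+v,\qquad
  e=(\partial\bar\partial S)_+-u-v^* .
\end{equation}
By (i), $W^\pm[S]$ take values in $\cO$. Applying $\bar\partial$ to $[S,u]=u$
and $[S,v]=-v$ gives
\begin{equation}
  (1-\ad S)\,\bar\partial u=\bar\alpha[u^*,u],\qquad
  (1+\ad S)\,\bar\partial v=\bar\alpha[v^*,v].
\end{equation}
Together with $\partial\bar\partial S=\alpha(\bar\partial u-\bar\partial v)$,
this yields
\begin{equation}
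  \bar\partial u=\bar\alpha[u^*,u]+\bar\alpha(\partial\bar\partial S)_+,\qquad
  \bar\partial v=\bar\alpha[v^*,v]-\bar\alpha(\partial\bar\partial S)_- .
\end{equation}
Using (\ref{comm}) we arrive at three identities:
\begin{equation}
\begin{aligned}
  \bar\partial W^+-\bar\alpha\left[(W^+)^*,W^+\right]&=\bar\alpha\,e,\\
  \bar\partial W^--\bar\alpha\left[(W^-)^*,W^-\right]&=-\bar\alpha\,e^*,\\
  [S,\partial\bar\partial S]-\bar\alpha\,\partial S+\alpha\,\bar\partial S
  &=e-e^* .
\end{aligned}
\end{equation}
So $S$ solves (\ref{ll}) if and only if either of $W^\pm[S]$ solves
(\ref{hm}).

Conversely, let $W$ solve (\ref{hm}). By (iii) there are unique smooth maps
$\pi_\pm W:\Omega\to M$ with $\fq_\pm(\pi_\pm W)=\fq_\pm(W)$. For $S=\pi_+W$
we have $W-S\in\fn_+(S)$, and $\fq_+(S)$ moves by the action of
$\bar\alpha W^*$. Hence
$(\bar\partial S)_-=\bar\alpha[W^*,S]_-=\bar\alpha(W-S)^*$, that is,
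$W=W^+[S]$. For $S=\pi_-W$ we find in the same way
$(\bar\partial S)_+=-\bar\alpha(W-S)^*$, that is, $W=W^-[S]$.

Thus $W^\pm$ are bijections from the solutions of (\ref{ll}) to those of
(\ref{hm}), with inverses $\pi_\pm$. System (\ref{firstS}) says precisely
that $W_n=W^+[S_n]=W^-[S_{n-1}]$, and the neighbours $\pi_+W_n$, $\pi_-W_n$
are admissible by construction. Taking (\ref{hmn}) into account, we obtain
the following.

\begin{result}{B}
The maps $(S_n)\mapsto S_0$ and $(S_n)\mapsto W_0$ are bijections from the
solutions of (\ref{firstS}) on $\Omega$ onto the smooth solutions of
(\ref{ll}) and of (\ref{hm}), respectively. All layers are recovered by
\begin{equation}
  S_{n+1}=\pi_+W^-[S_n],\qquad S_{n-1}=\pi_-W^+[S_n],
\label{recursion}
\end{equation}
and this recursion never produces a singularity.
\end{result}

Equation (\ref{hm}) is the condition for the form
\begin{equation}
  \omega=(1-\lambda^{-1})\,\alpha W\,dz+(\lambda-1)\,\bar\alpha W^*d\bar z
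\label{omega}
\end{equation}
to satisfy $d\omega+\omega\wedge\omega=0$ for all $\lambda$. This is the
Zakharov-Mikhailov and Uhlenbeck representation of the harmonic map equation
\cite{ZM78,U89}. So, for simply connected $\Omega$, the solutions of
(\ref{firstS}) correspond to the harmonic maps $\gamma:\Omega\to G$ with
$\gamma^{-1}\partial\gamma\in2\alpha\cO$, taken up to left translations. For
real spins $\cO=\{W\in\mathfrak{sl}_2:\tr W^2=\frac12\}$, and we get all
harmonic maps into $S^3$ with a prescribed nonzero constant Hopf
differential.

For the sphere, the integrability of (\ref{ll}) goes back to Papanicolaou
\cite{P81}. That each layer solves (\ref{ll}) was shown in \cite{V98,PV03},
and a link with the principal chiral field was noted in \cite{V94}. For
lattices of B\"acklund transformations of Heisenberg-type models see
\cite{SY97}. What (B) adds is the global one-to-one correspondence, for every
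compact $M$.

\subsection{General solution.}

Statement (B) lets us apply the method of Dorfmeister, Pedit and Wu
\cite{DPW98}. We give the argument, since the constraint $W\in\cO$ has to be
built in. Let $\Omega$ be simply connected and realize $G$ by unitary
matrices. We need the Iwasawa decomposition \cite[Ch.~8]{PS86}: each smooth
loop $\Phi$ in $G^\C$ factors uniquely, and smoothly in $\Phi$, as
\begin{equation}
  \Phi(\lambda)=E(\lambda)\,b(\lambda),\qquad |\lambda|=1,
\label{iwasawa}
\end{equation}
where $E(\lambda)\in G$, $E(1)=1$, and $b$ extends holomorphically, with
values in $G^\C$, to $|\lambda|<1$.

Choose any holomorphic $\eta:\Omega\times\C\to\fg^\C$ and any holomorphic
solution $\Phi:\Omega\times(\C\setminus0)\to G^\C$ of the linear ordinary
differential equation
\begin{equation}
  \partial\Phi=\Phi\left(-\alpha\lambda^{-1}h+\eta(z,\lambda)\right).
\label{ode}
\end{equation}
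Factor $\Phi$ as in (\ref{iwasawa}) and put
\begin{equation}
  W=b_0\,h\,b_0^{-1},\qquad b_0=b|_{\lambda=0}.
\label{weier}
\end{equation}
Then $E^{-1}dE=b\,(-\alpha\lambda^{-1}h+\eta)\,b^{-1}dz-db\,b^{-1}$. The only
negative power of $\lambda$ here is the term $-\alpha\lambda^{-1}W\,dz$. The
form $E^{-1}dE$ is $\fg$-valued on $|\lambda|=1$ and vanishes at $\lambda=1$,
so it equals (\ref{omega}). Hence $W$ solves (\ref{hm}).

Conversely, let $W$ be a smooth solution of (\ref{hm}), and let $E$ solve
$dE=E\omega$, with $E=1$ at some point $z_0$. It is holomorphic in
$\lambda\ne0$, it lies in $G$ for $|\lambda|=1$, and $E|_{\lambda=1}=1$.
Consider the equations
\begin{equation}
  \bar\partial b=(1-\lambda)\,\bar\alpha W^*b,\qquad
  \partial b/\partial\bar\lambda=0 .
\end{equation}
They are compatible, so they define a holomorphic principal $G^\C$-bundle
over $\Omega\times\C$. The base is Stein and contractible, and by Grauert's
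theorem \cite{G58} the bundle is trivial. This gives a global solution
$b:\Omega\times\C\to G^\C$. The product $\Phi=Eb$ is holomorphic in $z$, and
$\Phi^{-1}\partial\Phi$ has a simple pole at $\lambda=0$ with residue
$-\alpha w(z)$, where $w=b_0^{-1}Wb_0$ is a holomorphic map into $\cO$.

It remains to make $w$ constant. Solve $k'=[w',w]\,k$ with
$k(z_0)hk(z_0)^{-1}=w(z_0)$. Since $(\ad w)^2=1$ on the tangent space of
$\cO$, we have $[[w',w],w]=w'$, and so $k^{-1}wk=h$. After replacing $b$ by
$bk$ we obtain (\ref{ode}) and (\ref{weier}). To sum up:

\begin{result}{C}
For any holomorphic data $\eta$ and $\Phi$, formulae
(\ref{iwasawa})--(\ref{weier}), $S_0=\pi_+W$ and (\ref{recursion}) give a
smooth solution of the chain on $\Omega\times\Z$. Every solution of the
first-order system (\ref{firstS}) on a simply connected domain, in particular
on the whole plane, is obtained in this way.
\end{result}

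\section{Solitons.\label{sec-sol}}

\subsection{Solitons of the Grassmannian chain.}

For a Grassmannian the dependence on $n$ can be made explicit. Let $P_n$
solve (\ref{firstS}), and let $\omega_n$ be the form (\ref{omega}) built from
$W_n$. The linear problem is
\begin{equation}
  d\psi_n=\psi_n\,\omega_n,\qquad \psi_{n+1}=\psi_nL_n,\qquad
  L_n=1+(\lambda^{-1}-1)P_n .
\label{lax}
\end{equation}
Since $P_nW_{n+1}=W_nP_n=P_n$, the $dz$ component of the compatibility
condition
\begin{equation}
  dL_n=L_n\,\omega_{n+1}-\omega_nL_n
\label{zcr}
\end{equation}
is exactly (\ref{firstS}). The $d\bar z$ component is its conjugate. In the
language of \cite{U89}, the step $n\to n+1$ adds a uniton.

We now apply the dressing method of \cite{ZM78,U89} to all layers at once.
Choose distinct numbers $\mu_1,\dots,\mu_N$ with $0<|\mu_j|<1$, and nonzero
row solutions $\psi^j=\psi^j_n(x,y)$ of (\ref{lax}) at $\lambda=\mu_j$. Put
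\begin{equation}
  \Gamma_{jk}=\frac{\psi^j(\psi^k)^*}{1-\mu_j\bar\mu_k},\qquad
  Z_n=1-\sum_{j,k=1}^N
  \frac{(\psi^j)^*\,(\Gamma^{-1})_{jk}\,\psi^k}{(1-\bar\mu_j)\,\mu_k}.
\label{Z}
\end{equation}
The matrix $\Gamma$ is positive definite for all $n,x,y$. Indeed, it is the
Gram matrix, in $L^2$ of the unit circle, of the linearly independent
functions $(\psi^j)^*/(1-\lambda\bar\mu_j)$.

Let $F(\lambda)$ be the matrix with these functions as columns, and let
\begin{equation}
  \chi_n(\lambda)=1-(1-\lambda)F(\lambda)\,\Gamma^{-1}F(1)^* .
\end{equation}
From the definition of $\Gamma$ we have $\psi^j\chi_n(\mu_j)=0$ and, with
$m=\diag(\mu_j)$,
\begin{equation}
  F(1)^*F(1)=(1-m)^{-1}\Gamma+\Gamma(1-\bar m)^{-1}-\Gamma .
\end{equation}
Multiplying out gives
$1-\chi_n(\lambda)\chi_n(\nu)^*=(1-\lambda\bar\nu)F(\lambda)\Gamma^{-1}F(\nu)^*$.
Hence $\chi_n(\lambda)^{-1}=\chi_n(1/\bar\lambda)^*$, and in particular
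$\chi_n(0)^{-1}=\chi_n(\infty)^*=Z_n$. The residues of $\chi_n$ have rank at
most one, so $\det\chi_n$ has degree at most $N$. Its zeros are therefore
exactly the $\mu_j$, and they are simple. It follows that, for a column
$\phi$ holomorphic at $\mu_j$, the product $\chi_n^{-1}\phi$ is holomorphic
there whenever $\psi^j\phi(\mu_j)=0$.

Consider the gauge transformation
\begin{equation}
  \tilde\omega_n=\chi_n^{-1}(d\chi_n+\omega_n\chi_n),\qquad
  \tilde L_n=\chi_n^{-1}L_n\chi_{n+1}.
\end{equation}
At $\lambda=\mu_j$, by (\ref{lax}),
\begin{equation}
  \psi^j_n(d\chi_n+\omega_n\chi_n)=d(\psi^j_n\chi_n)=0,\qquad
  \psi^j_nL_n\chi_{n+1}=0,\qquad
  \psi^j_{n+1}L_n^{-1}\chi_n=0 .
\end{equation}
So $\tilde\omega_n$ and $\tilde L_n^{\pm1}$ are regular at $\mu_j$. On the
unit circle $\tilde\omega_n$ is anti-Hermitian and $\tilde L_n$ is unitary,
so they are also regular at $1/\bar\mu_j$. Only the poles at $0$ and $\infty$
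remain. As $\chi_n(1)=1$, we conclude that $\tilde\omega_n$ and $\tilde L_n$
again have the forms (\ref{omega}) and (\ref{lax}), with
\begin{equation}
  \tilde W_n=Z_nW_nZ_n^{-1},\qquad \tilde P_n=Z_nP_nZ_{n+1}^{-1}.
\end{equation}
Unitarity of $\tilde L_n$ gives $\tilde P_n=\tilde P_n^*\tilde P_n$, so
$\tilde P_n$ is an orthogonal projector. Moreover
$\im\tilde W_n=\im\tilde P_n$ and $\ker\tilde W_n=\ker\tilde P_{n-1}$, which
means that $\tilde W_n=W(\tilde P_n,\tilde P_{n-1})$. Since (\ref{zcr}) is
gauge invariant, we have proved:

\begin{result}{D}
For every solution $P_n$ of (\ref{firstS}), the orthogonal projectors
$\tilde P_n$ onto $Z_n(\im P_n)$ form a new solution. It is smooth wherever
$P_n$ is, for all values of the parameters.
\end{result}

\subsection{Solitons of the Toda-Heisenberg chain.}

For real spins we have
\begin{equation}
  P=\frac{1}{1+|B|^2}\begin{pmatrix}1&B\\ \bar B&|B|^2\end{pmatrix},\qquad
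  \bs\sigma=\frac{1}{1+|B|^2}
  \left(2\operatorname{Re}B,\,-2\operatorname{Im}B,\,1-|B|^2\right)^T .
\end{equation}
By (\ref{first}) and (\ref{sphere}), the spiral
\begin{equation}
  B_n=B_*e^{i\varphi_n},\qquad \varphi_n=n\vartheta+\varphi(x,y),
  \qquad B_*>0,
\label{spiral}
\end{equation}
is a solution if and only if the real function $\varphi$ satisfies
\begin{equation}
  i\,\partial\varphi
  =\alpha\,\frac{(1+B_*^2)(e^{-i\vartheta}-1)}{1+B_*^2e^{-i\vartheta}} .
\label{disp}
\end{equation}
With $J=\diag(1,0)$, the matrices $P=e^{-i\varphi_nJ}P_ne^{i\varphi_nJ}$ and
$W=e^{-i\varphi_nJ}W_ne^{i\varphi_nJ}$ are constant. Put
\begin{equation}
\begin{gathered}
  A_1=(1-\lambda^{-1})\,\alpha W+i(\partial\varphi)J,\qquad
  A_2=(\lambda-1)\,\bar\alpha W^*+i(\bar\partial\varphi)J,\\
  A_3=\left[1+(\lambda^{-1}-1)P\right]e^{i\vartheta J}.
\end{gathered}
\end{equation}
These matrices commute, because (\ref{lax}) is compatible. The solutions of
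(\ref{lax}) are therefore elementary:
\begin{equation}
  \psi^j_n=c^j\,e^{zA_1+\bar zA_2}A_3^{\,n}\,e^{-i\varphi_nJ}
  \Big|_{\lambda=\mu_j},
\end{equation}
with arbitrary nonzero constant rows $c^j$. The line $\im P_n$ is spanned by
$\epsilon=(1,\bar B_n)^T$, and (D) gives the $N$-soliton solution of
(\ref{thc}) on the background (\ref{spiral}):
\begin{equation}
  \overline{\tilde B_n}=\frac{\Delta_2}{\Delta_1},\qquad
  \Delta_a=\det\begin{pmatrix}\Gamma&\mathsf y\\
  \mathsf x_a&\epsilon_a\end{pmatrix},\qquad
  (\mathsf x_a)_j=\frac{\overline{\psi^j_a}}{1-\bar\mu_j},\qquad
  \mathsf y_k=\frac{\psi^k\epsilon}{\mu_k}.
\label{nsol}
\end{equation}
Here $\psi^j_a$ and $\epsilon_a$, $a=1,2$, are the components of $\psi^j$ and
$\epsilon$. Since $\Delta_a=(Z_n\epsilon)_a\det\Gamma$, the two determinants
never vanish together. So the spins are real and smooth, and neighbouring
spins are never antipodal. The same formula works on the uniform background
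$B_n=0$, where $N=1$ gives
\begin{equation}
  \overline{\tilde B_n}
  =\frac{(1-|\mu|^2)\,t_n}{(1-\mu)|t_n|^2-\mu(1-\bar\mu)},\qquad
  t_n=\mathrm{const}\cdot\mu^{-n}
  e^{(1-1/\mu)\alpha z+(\mu-1)\bar\alpha\bar z}.
\end{equation}

\subsection{Complex conjugation and dark solitons.}

Formula (\ref{nsol}) does not contain the dark solitons of \cite{PV11}.
Relation (\ref{disp}) implies
\begin{equation}
  |\nabla\varphi|=4\sqrt{f}\;|\sin(\vartheta/2)|,\qquad f=f_{n,n+1}\ge1 .
\end{equation}
In the notation of \cite{PV11}, the background of the dark solitons has
$\vartheta=-2\theta$ and $|\nabla\varphi|=4\rho_\nu|\sin\theta|$. The
condition $\nu<\kappa<\mu$ imposed there gives $\rho_\nu<1$, which would
require $f<1$.

The discrepancy comes from a sign. Still in the notation of \cite{PV11}, the
background has $B_nC_n=(\xi-\mu)/(\xi^*-\mu)$. This ratio is real, and $\xi$,
$\xi^*$ lie on a circle that does not enclose $\mu$, so it is positive. Real
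spins need $B_nC_n=-|B_n|^2$; the positive sign is that of the hyperbolic
plane. Thus the parameter range printed in \cite{PV11} does not give real
unit vectors satisfying the first-order system. This concerns only the
reality condition, and not the splitting or the bilinear equations of that
paper.

\section{Conclusion.}

Among all K\"ahler targets and all interactions satisfying (\ref{nondeg}),
the splitting of \cite{PV11} singles out the locally Hermitian symmetric
spaces with the diastasis coupling. In the compact case the first-order
system is equivalent to a class of harmonic maps into the isometry group,
and this gives its general smooth solution.

Statements (B)--(D) concern the first-order system, which accounts for a
small part of the solutions of (\ref{field}). For compact $M$, equation
(\ref{fieldS}) can be solved for $S_{n\pm1}$, so two adjacent layers can be
prescribed freely. We have not settled the question, raised in \cite{PV11},
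of whether the full chain is integrable. There is evidence that it is not.
The substitution $\bs\sigma_n=(\cos\phi,(-1)^n\sin\phi,0)^T$ reduces
(\ref{thc}) to $\partial\bar\partial\phi=-4\tan\phi$, and this equation is
absent from the Zhiber-Shabat list of Klein-Gordon equations with higher
symmetries \cite{ZS79}.

\appendix
\section{}

Here we prove the necessity and the uniqueness in (A). Suppose that the chain
splits. Let $s,q,p,r$ stand for $B_{n-2},B_{n-1},B_n,B_{n+1}$. Denote by
$\nabla'$ the $(1,0)$ part of the Levi-Civita derivative, acting on the first
argument, so that $\nabla'X(p,q)$ is an endomorphism of $T_p^{1,0}M$.
Applying $\bar\partial$ to the first equation of (\ref{ansatz}) we get the
identity
\begin{multline}
  \nabla'X(p,q)\,Y(p,r)
  +\overline{X^l(p,q)}\,\frac{\partial X(p,q)}{\partial\bar p^l}
  +Y^l(q,p)\,\frac{\partial X(p,q)}{\partial q^l}
  +\overline{X^l(q,s)}\,\frac{\partial X(p,q)}{\partial\bar q^l}\\
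  =U_+(p,r)+U_-(p,q).
\label{a-main}
\end{multline}
The other order of differentiation gives the same identity with
$X\leftrightarrow Y$ and $U_+\leftrightarrow U_-$. Each consequence of
(\ref{a-main}) thus has a mirror image, which we use without rederiving it.

\paragraph{Separation of variables.}
Define the endomorphism fields $\alpha(p)=-\nabla'X(p,q)|_{q=p}$ and
$\beta(p)=-\nabla'Y(p,q)|_{q=p}$. Setting $s=q=p$ in (\ref{a-main}) gives
\begin{equation}
  U_+=-\alpha Y,\qquad U_-=-\beta X .
\label{a-U}
\end{equation}
By (\ref{nondeg}), the mixed Hessian of $V$ on the diagonal is nondegenerate,
so $U_\pm(p,\cdot)$ are local diffeomorphisms at $p$. Hence $\alpha$ and
$\beta$ are invertible, and the values of $X(p,\cdot)$ and $Y(p,\cdot)$ fill
a neighbourhood of zero. Varying $s$, and then $r$, in (\ref{a-main}) we
obtain
\begin{equation}
  \frac{\partial X}{\partial\bar q^l}=\frac{\partial Y}{\partial\bar q^l}=0,
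  \qquad \nabla'X(p,q)=-\alpha(p),\qquad \nabla'Y(p,q)=-\beta(p).
\label{a-sep}
\end{equation}
What is left of (\ref{a-main}) is
\begin{equation}
  \overline{X^l(p,q)}\,\frac{\partial X(p,q)}{\partial\bar p^l}
  +Y^l(q,p)\,\frac{\partial X(p,q)}{\partial q^l}=-\beta(p)X(p,q).
\label{a-rest}
\end{equation}

\paragraph{The interaction.}
By (\ref{a-U}) and (\ref{a-sep}), $V_{\bar p^k\bar q^l}=0$. As $V$ is real,
also $V_{p^kq^l}=0$. Therefore $\tilde g_{j\bar k}=V_{p^j\bar p^k}$ does not
depend on $q$, and $-V_{q^j\bar p^k}$ is holomorphic in $q$ and
antiholomorphic in $p$. By (\ref{nondeg}) these two functions agree on the
diagonal. So $\tilde g$ is a real-analytic, possibly indefinite, K\"ahler
metric. Its diastasis has the same mixed derivatives as $V$, and both vanish
to first order on the diagonal. Hence they coincide, and $U_+=U_-=U$.

Put $\Lambda=g^{-1}\tilde g$, so that $\nabla'U=\Lambda(p)$. Differentiating
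(\ref{a-U}) along a $(1,0)$ vector $w$ gives
$\Lambda w=-(\nabla'_w\alpha)Y+\alpha\beta w$. Since $Y$ takes all small
values,
\begin{equation}
  \nabla'\alpha=\nabla'\beta=0,\qquad \alpha\beta=\beta\alpha=\Lambda .
\label{a-ab}
\end{equation}
The field $\Lambda$ is self-adjoint and $\nabla'\Lambda=0$, so it is
parallel. Its eigenspaces decompose $M$ locally into a K\"ahler product. On
each factor $\tilde g$ is a nonzero constant multiple of $g$. It follows that
$g$ is real-analytic, that $V$ is the sum of the diastases of the factors
weighted by the eigenvalues of $\Lambda$, and that
\begin{equation}
  U=-\Lambda\ell,\qquad X=\alpha\,\ell,\qquad Y=\beta\,\ell .
\label{a-XY}
\end{equation}

\paragraph{Expansion of the remaining equation.}
Fix $p$ and use Bochner's normal coordinates $w$ centred at $p$
\cite{B47,C53}:
\begin{equation}
  K=|w|^2+\sum_{a,b\ge2}K_{ab},
\end{equation}
where $K_{ab}$ has degree $a$ in $w$ and $b$ in $\bar w$. Let $K'$ and $k_a$
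be the columns with entries $\partial K/\partial\bar w^k$ and
$\partial K_{a2}/\partial\bar w^k$. Let $\mathsf g$ be the matrix acting by
$(\mathsf gv)_k=g_{j\bar k}v^j$. Up to terms of order $\bar w^2$,
\begin{equation}
  K'=w+\sum_ak_a,\qquad
  \mathsf gv=v+\sum_av^j\frac{\partial k_a}{\partial w^j},
\end{equation}
and from (\ref{ell}),
\begin{equation}
  \ell(0,w)=w,\qquad \ell(w,0)=-\mathsf g^{-1}K',\qquad
  \frac{\partial\ell}{\partial\bar p^l}(0,w)
  =\sum_a\frac{\partial k_a}{\partial\bar w^l}.
\end{equation}
The condition $\nabla'\beta=0$ means that
$\mathsf b=\mathsf g\beta\mathsf g^{-1}$ is antiholomorphic in $w$. Now
substitute (\ref{a-XY}) into (\ref{a-rest}) and multiply by $\alpha^{-1}$.
With $\alpha$, $\beta$ and $\partial\alpha/\partial\bar p^l$ evaluated at the
origin, the result is
\begin{equation}
  \overline{(\alpha w)^l}
  \left[\alpha^{-1}\frac{\partial\alpha}{\partial\bar p^l}\,w
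  +\sum_a\frac{\partial k_a}{\partial\bar w^l}\right]
  =\mathsf g^{-1}\,\mathsf b(\bar w)\,K'-\beta w .
\end{equation}
The terms of degree $a\ge2$ in $w$ and degree one in $\bar w$ give
\begin{equation}
  \overline{(\alpha w)^l}\,\frac{\partial k_a}{\partial\bar w^l}
  +(\beta w)^j\frac{\partial k_a}{\partial w^j}-\beta k_a=0 .
\label{a-k}
\end{equation}

Write $K_{a2}=\langle T_aw^{\otimes a},w\otimes w\rangle$, where $T_a$ is a
linear map from the $a$th symmetric power of $T^{1,0}_pM$ to the second. The
operator $T_2$ is self-adjoint and is a nonzero constant multiple of the
curvature tensor. Moreover $\nabla'_wT_2=3T_3(w,\cdot,\cdot)$. For an
endomorphism $\beta$, let $\beta^\dagger$ be its adjoint, let $\beta_i$ be
its action on the $i$th factor of a tensor product, and let
$\hat\beta=\sum_i\beta_i$. Polarizing (\ref{a-k}) we get
\begin{equation}
  (\alpha_1^\dagger-\beta_2)\,T_a+T_a\hat\beta=0 .
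\end{equation}
The values of $T_a$ are symmetric tensors, so the indices $1$ and $2$ may be
interchanged. The sum and the difference of the two equations are
\begin{equation}
  (\hat\alpha^\dagger-\hat\beta)\,T_a+2T_a\hat\beta=0,\qquad
  (\alpha^\dagger+\beta)_1T_a=(\alpha^\dagger+\beta)_2T_a .
\label{a-T}
\end{equation}
The same equations hold with $\alpha\leftrightarrow\beta$.

\paragraph{The case $a=2$.}
Put $\Sigma=\hat\alpha^\dagger+\hat\beta$ and
$\Theta=\hat\alpha^\dagger-\hat\beta$. The first equation of (\ref{a-T}) and
the adjoint of its mirror image read
\begin{equation}
  [\Theta,T_2]=-T_2\Sigma,\qquad [\Theta,T_2]=-\Sigma T_2 .
\end{equation}
So $\Sigma$ commutes with $T_2$, and $[T_2,[T_2,\Theta]]=0$. Since $T_2$ is
self-adjoint, $\ad T_2$ is diagonalizable, and hence $[\Theta,T_2]=0$ and
$\Sigma T_2=0$. Using the second equation of (\ref{a-T}) as well, we find
that at every point of $M$
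\begin{equation}
  [\hat\alpha,T_2]=[\hat\beta,T_2]=0,\qquad (\alpha^\dagger+\beta)_1T_2=0 .
\label{a-two}
\end{equation}

\paragraph{The case $a=3$.}
Apply $\nabla'$ to $[\hat\beta,T_2]=0$. By (\ref{a-ab}) this gives
$\hat\beta T_3=T_3(\beta_2+\beta_3)$, where $T_3$ is regarded as a symmetric
trilinear map. By symmetry the same holds for any pair of its arguments.
Thus, for $i=1,2,3$,
\begin{equation}
  T_3\beta_i=\tfrac12\hat\beta\,T_3,\qquad
  T_3\alpha_i=\tfrac12\hat\alpha\,T_3 .
\label{a-three}
\end{equation}
The first equation of (\ref{a-T}) and its mirror image become
\begin{equation}
  (\hat\alpha^\dagger+2\hat\beta)\,T_3=0,\qquad
  (\hat\beta^\dagger+2\hat\alpha)\,T_3=0 .
\end{equation}
For $\xi,\xi'\in\im T_3$ we then have
\begin{equation}
  \langle\hat\alpha\xi,\xi'\rangle=-2\langle\xi,\hat\beta\xi'\rangle
  =4\langle\hat\alpha\xi,\xi'\rangle ,
\end{equation}
so $\langle\hat\alpha\xi,\xi'\rangle=0$. By (\ref{a-three}), $\im T_3$ is
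invariant under $\hat\alpha$, and we may take $\xi'=\hat\alpha\xi$. This
gives $\hat\alpha T_3=0$, hence $T_3\alpha_1=0$, and $T_3=0$ because $\alpha$
is invertible. The curvature is thus annihilated by $\nabla'$ and, being
real, is parallel. So $M$ is locally Hermitian symmetric.

\paragraph{The sign and the uniqueness.}
Take the local decomposition $M_0\times M_1\times\dots\times M_r$. The spaces
$T^{1,0}M_i$, $i\ge1$, are nontrivial, irreducible and pairwise inequivalent
representations of the local holonomy group. So any parallel endomorphism
preserves the decomposition and is a constant scalar on each of them. In
particular $\Lambda=-c_i$ on $M_i$, and $V$ has the form (\ref{answer}) with
real $c_i$.

The values of the curvature tensor span the tangent spaces of the non-flat
factors. Hence the last equation of (\ref{a-two}) gives
$\alpha^\dagger v=-\beta v$ for $v\in T^{1,0}M_i$, $i\ge1$. Then
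\begin{equation}
  -c_i|v|^2=\langle\alpha\beta v,v\rangle
  =\langle\beta v,\alpha^\dagger v\rangle=-|\beta v|^2 ,
\end{equation}
and $c_i>0$. If there is no flat factor, then $\beta=-\alpha^\dagger$
everywhere. In this case $\nabla'\beta=0$ says that the $(0,1)$ derivative of
$\alpha$ vanishes. Together with $\nabla'\alpha=0$ this makes $\alpha$
parallel, and so a constant scalar on each $M_i$, with $|\alpha|^2=c_i$. By
(\ref{a-XY}) the splitting is (\ref{first}). This completes the proof of (A).

\end{document}
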